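\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Hardy-Sobolev-Maz'ya inequalities on the Heisenberg group]{Sharp higher order Hardy-Sobolev-Maz'ya inequalities on convex domains and half spaces of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove boundary Hardy inequalities with the best constant, together with a critical Sobolev remainder, for the CR invariant operator of order $2k$ and the $k$-th power of the sub-Laplacian on the Heisenberg group $\Hn$. Firstly, we treat all convex domains when $n$ is large in terms of $k$, and for all $n$ when $k=1$. This carries theorems of Owen and of Frank and Loss over to $\Hn$. Averaging over horizontal lines leaves a deficit in the direction of the center, and the main step is a remainder estimate which makes up for it. Secondly, by means of a factorization on the hyperbolic plane, we treat all half spaces and Kor\'anyi balls for $2\le k<n$. Finally, we show that on a vertical half space the inequality holds if and only if $k\le n$.
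\end{abstract}

\maketitle

\section{Introduction}

Let $\Hn=\C^{n}\times\R$ be the Heisenberg group, with group law
\[
(z,t)\circ(z',t')=(z+z',\,t+t'+2\,\mathrm{Im}\,z\cdot\bar z')
\]
and homogeneous dimension $Q=2n+2$. Writing $z_j=x_j+iy_j$, set
\[
T=\partial_t,\quad X_j=\partial_{x_j}+2y_jT,\quad Y_j=\partial_{y_j}-2x_jT,\quad
\mathcal L=-\sum_{j=1}^{n}(X_j^{2}+Y_j^{2}).
\]
The CR invariant operator of order $2k$ is (see \cite{Gr})
\[
P_k=\prod_{j=1}^{k}\bigl(\mathcal L+4i(k+1-2j)T\bigr).
\]
It is the CR counterpart of $(-\Delta)^k$. For $k\le n$ it satisfies a Sobolev inequality, whose best constant was found by Jerison and Lee \cite{JL} for $k=1$ and by Frank and Lieb \cite{FLi} in general. Here we ask for the best constant in its boundary Hardy inequality, and whether a Sobolev inequality survives after the whole Hardy term is subtracted.

\subsection{Hardy-Sobolev-Maz'ya inequalities in Euclidean space}
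Put
\[
A_k=\prod_{j=1}^{k}\Bigl(j-\frac12\Bigr)^{2}.
\]
Owen \cite{Ow} proved that on each convex domain $\Omega\subsetneq\R^{d}$
\begin{equation}\label{owen}
\int_\Omega|\nabla^ku|^{2}dx-A_k\int_\Omega\frac{|u|^{2}}{\mathrm{dist}(x,\partial\Omega)^{2k}}dx\ge0,\qquad u\in C_0^\infty(\Omega),
\end{equation}
and $A_k$ is optimal. The one dimensional case is due to Birman \cite{Bi}. For $k=1$ and a half space, Maz'ya \cite{Ma} showed that the left side of \eqref{owen} still controls the critical Sobolev norm. Filippas, Maz'ya and Tertikas \cite{FMT} considered more general domains, and Frank and Loss \cite{FLo} obtained a constant valid for all convex domains. Lu and Yang \cite{LY1} extended Maz'ya's inequality to all orders $2k<d$ on half spaces and balls, and in \cite{LY2} they proved analogues on the complex hyperbolic space.

\subsection{Hardy-Sobolev-Maz'ya inequalities on the Heisenberg group}
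Luan and Yang \cite{LuY} proved that $\mathcal L\ge|z|^{2}/t^{2}$ on $\{t>0\}$. Larson \cite{La} extended this to convex domains, with a weighted Euclidean distance. Intrinsic distances were studied by Ruszkowski \cite{Ru} and by Barbatis, Chatzakou and Tertikas \cite{BCT}. A Sobolev remainder on half spaces is given by Ruzhansky, Sabitbek and Suragan \cite{RSS}. All these results concern $k=1$. To our knowledge, the best Hardy constant of $P_k$ or $\mathcal L^k$ on a half space was not known for $k\ge2$, and no Sobolev remainder was known on general convex domains for any $k$.

We measure the distance to the boundary along horizontal lines:
\[
\delta_\Omega(\zeta)=\inf\{|e|:\ e\in\C^{n},\ \zeta\circ(e,0)\notin\Omega\}\in(0,\infty],\qquad\zeta\in\Omega .
\]
Thus $\delta_\Omega=x_1$ on $\{x_1>0\}$ and $\delta_\Omega=t/(2|z|)$ on $\{t>0\}$. For $k\le n$ let
\[
q=\frac{2Q}{Q-2k},\qquad 2<p\le q,\qquad \gamma=\frac{(Q-2k)p}{2}-Q .
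\]
The inequality to be studied is
\begin{equation}\label{main}
\int_\Omega\bar u\,P_ku-A_k\int_\Omega\frac{|u|^{2}}{\delta^{2k}}
\ge C\Bigl(\int_\Omega\delta^{\gamma}|u|^{p}\Bigr)^{2/p},\qquad u\in C_0^\infty(\Omega).
\end{equation}
Here the measure is $dzdt$, $\delta^0=1$, and $C>0$ depends only on $n,k,p$. Convexity in $\Hn$ is meant in the Euclidean sense. Our first main result is the following.

\begin{theorem}\label{th1}
For each $k\ge1$ there is $n_0(k)\ge k$, with $n_0(1)=1$, such that for $n\ge n_0(k)$ inequality \eqref{main} holds with $\delta=\delta_\Omega$ on every convex domain $\Omega\subsetneq\Hn$. The constant $A_k$ is optimal for each such $\Omega$.
\end{theorem}

Secondly, on domains with rotational symmetry we reach all dimensions $n>k$. Let $\mathbb U=\{(t,\varrho):\varrho>0\}$ be the hyperbolic plane with metric $\varrho^{-2}(dt^{2}+d\varrho^{2})$. Given a geodesically convex domain $D\subsetneq\mathbb U$, let $d_D$ be the hyperbolic distance to $\mathbb U\setminus D$. Let $\Omega_D$ be the interior of the closure of $\{(z,t):(t,|z|^{2})\in D\}$.

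\begin{theorem}\label{th2}
Let $2\le k<n$. Then \eqref{main} holds on $\Omega_D$ with
\[
\delta(z,t)=\tfrac12|z|\sinh d_D(t,|z|^{2}),
\]
and $A_k$ is optimal. In particular, it holds on $\{t>0\}$ with $\delta=\frac{t}{2|z|}$, and on the Kor\'anyi ball $\{|z|^{4}+t^{2}<1\}$ with $\delta=\frac{1-|z|^{4}-t^{2}}{4|z|}$.
\end{theorem}

Up to left translations and unitary rotations, a half space is either $\{\pm t>0\}$ or the vertical half space $\{x_1>0\}$. For the latter the answer is complete.

\begin{theorem}\label{th3}
For $1\le k\le n$, inequality \eqref{main} holds on $\{x_1>0\}$ with $\delta=x_1$, and $A_k$ is optimal. For $k>n$, there is no half space $\Omega$ and no $c>0$ such that $P_k\ge c\,\delta_\Omega^{-2k}$ on $C_0^\infty(\Omega)$.
\end{theorem}

\begin{corollary}\label{cor}
The inequalities in Theorems \ref{th1}--\ref{th3} remain true, and $A_k$ remains optimal, if $P_k$ is replaced by $\mathcal L^k$.
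\end{corollary}

We make three remarks on these results.

First, \eqref{owen} is proved by Davies' method \cite{Da} of averaging a one dimensional inequality over directions, and Frank and Loss obtain the Sobolev term from a one dimensional interpolation inequality. We use both ideas. On $\Hn$, however, the normalized average of the $2k$-th order derivatives along horizontal lines is strictly larger than $P_k$ when $k\ge2$, and the excess has the same homogeneity as $P_k$. The new ingredient is Proposition \ref{center}, which shows that the averaged form controls this excess even after the sharp Hardy term is removed.

Second, Theorem \ref{th2} uses the factorization theorem of Lu and Yang \cite{LY2}, applied on each space of bigraded spherical harmonics. It lets us average over hyperbolic geodesics instead of lines.

Third, $n_0(k)$ is not explicit. For $k\ge2$ we do not decide whether Theorem \ref{th1} holds for all $n\ge k$. Among half spaces, the only undecided case is $\{\pm t>0\}$ with $k=n\ge2$.

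Section 2 collects background material. Section 3 contains the one dimensional inequalities, and Section 4 the estimate in the direction of the center. The inequalities of Theorems \ref{th1} and \ref{th2} are proved in Sections 5 and 6. In Section 7 we prove Theorem \ref{th3}, all the optimality statements and Corollary \ref{cor}.

\section{Notations and preliminaries}

Functions are complex valued. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. Unless stated otherwise, constants depend only on $n,k,p$. The rising and falling factorials are $(a)_j$ and $a^{\underline j}$.

\subsection{Sobolev inequalities}
Define $r>1$ and $\sigma\in[0,1)$ by
\[
r=\frac1k+q\Bigl(1-\frac1{2k}\Bigr)=\frac{Q-1}{Q}\,q,\qquad p=2\sigma+q(1-\sigma).
\]
Then $\gamma=-2k\sigma$. Let $\nabla_H=(X_1,\dots,X_n,Y_1,\dots,Y_n)$. We use the $L^1$ Sobolev inequality (see \cite{VSC})
\begin{equation}\label{L1}
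\|F\|_{Q/(Q-1)}\lesssim\|\nabla_HF\|_1,\qquad F\in C_0^1(\Hn).
\end{equation}

\begin{lemma}\label{reduce}
Let $\E$ be the left side of \eqref{main} and $\mathcal N=\int|u|^q$. Then \eqref{main} holds provided that $\E\ge0$ and
\begin{equation}\label{two}
\int\bigl|\nabla_H|u|^r\bigr|\lesssim\E^{\frac1{2k}}\mathcal N^{1-\frac1{2k}},\qquad
\int\delta^{-2k\sigma}|u|^p\lesssim\E^{\sigma}\mathcal N^{1-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound and \eqref{L1} give $\mathcal N^{1-1/Q}\lesssim\E^{1/2k}\mathcal N^{1-1/2k}$, that is, $\mathcal N\lesssim\E^{q/2}$. The second bound then gives $\int\delta^\gam\
|u|^p\lesssim\E^{p/2}$.
\end{proof}

We also need the Gagliardo-Nirenberg inequality \cite{Ni} on a bounded interval $J$:
\[
\|g'\|_{L^a(J)}\lesssim\|g\|_{H^k(J)}^{1/k}\|g\|_{L^q(J)}^{1-1/k},\qquad
\frac1a=\frac1{2k}+\frac{k-1}{kq}=1-\frac{r-1}q .
\]
Applying it to $g$ minus its mean, and using the inequalities of Poincar\'e and H\"older, we get, with a constant depending also on $|J|$,
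\begin{equation}\label{GN}
\int_J\bigl|(|g|^r)'\bigr|\lesssim\|g'\|_{H^{k-1}(J)}^{1/k}\Bigl(\int_J|g|^q\Bigr)^{1-\frac1{2k}} .
\end{equation}

\subsection{The spectral resolution of $P_k$}
For a unit vector $e\in\C^{n}$, let $X_e$ be the generator of the flow $\zeta\mapsto\zeta\circ(se,0)$. Then $[X_e,X_{ie}]=-4T$. Take the Fourier transform in $t$, so that $T=i\lambda$, and set
\[
a_j=\frac{X_j+i\,\mathrm{sgn}(\lambda)Y_j}{\sqrt{8|\lambda|}},\qquad N_j=a_j^*a_j,\qquad N=\sum_{j=1}^nN_j .
\]
We have $[a_i,a_j^*]=\delta_{ij}$, and the $N_j$ commute and have spectrum $\{0,1,2,\dots\}$ (see \cite{Fo2}). Hence $\mathcal L=8|\lambda|(N+\frac n2)$ and
\begin{equation}\label{spec}
P_k=(8|\lambda|)^k\Bigl(N+\frac{n-k+1}2\Bigr)_k .
\end{equation}
We will expand such products by Vandermonde's identity
\begin{equation}\label{vand}
(N+c)_k=\sum_{j=0}^k\binom kj(c+j)_{k-j}\,N^{\underline j}.
\end{equation}

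\subsection{Bigraded spherical harmonics}
For $n\ge2$, $L^{2}(\mathbb S^{2n-1})$ is the orthogonal sum of the spaces $\mathcal H_{l,l'}$ of harmonic polynomials of degree $l$ in $z$ and $l'$ in $\bar z$. The field $\Theta=\sum(x_j\partial_{y_j}-y_j\partial_{x_j})$ equals $i(l-l')$ on $\mathcal H_{l,l'}$. The fields $M_{ij}=\bar z_j\partial_{z_i}-\bar z_i\partial_{z_j}$ map $\mathcal H_{l,l'}$ to $\mathcal H_{l-1,l'+1}$, and their conjugates map it to $\mathcal H_{l+1,l'-1}$. For $S\in\mathcal H_{l,l'}$ we have (see \cite{Fo1})
\begin{equation}\label{Mij}
\sum_{i<j}\|M_{ij}S\|^{2}=l(l'+n-1)\|S\|^{2},\qquad
\sum_{i<j}\|\bar M_{ij}S\|^{2}=l'(l+n-1)\|S\|^{2}.
\end{equation}

\section{Inequalities on intervals and along flows}

For an open interval $I$, possibly unbounded, let $d_I$ be the distance to $\R\setminus I$, and set
\[
h_I(f)=\int_I|f^{(k)}|^{2}-A_k\int_I d_I^{-2k}|f|^{2},\qquad f\in C_0^\infty(I).
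\]

\begin{lemma}\label{log}
Let $f(x)=x^{k-1/2}g(\log x)$ be smooth on $(0,1]$ and vanish near $0$. Then, with constants depending only on $k$,
\begin{gather}
h:=\int_0^1\Bigl(|f^{(k)}|^{2}-A_k\frac{|f|^{2}}{x^{2k}}\Bigr)\gtrsim\|g'\|^{2}_{H^{k-1}(-\infty,0)}+|g(0)|^{2},\label{lower}\\
\int_0^1|f^{(k)}|^{2}\lesssim\|g\|^{2}_{H^k(-\infty,0)}.\label{upper}
\end{gather}
\end{lemma}

\begin{proof}
We have $f^{(j)}=x^{b_j}g_j(\log x)$, where $b_j=k-j-\frac12$, $g_0=g$ and $g_{j+1}=g_j'+b_jg_j$. With norms in $L^2(-\infty,0)$, $\int_0^1|f^{(k)}|^2=\|g_k\|^2$, which gives \eqref{upper}. Moreover,
\[
\|g_{j+1}\|^{2}=b_j^{2}\|g_j\|^{2}+\|g_j'\|^{2}+b_j|g_j(0)|^{2}.
\]
Since $A_k=\prod_{j<k}b_j^{2}$, iteration shows that
\[
h=\|g_k\|^{2}-A_k\|g\|^{2}\gtrsim\sum_{j<k}\|g_j'\|^{2}+|g(0)|^{2}.
\]
Each of $g',\dots,g^{(k)}$ is a linear combination of $g_0',\dots,g_{k-1}'$, so \eqref{lower} follows.
\end{proof}

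\begin{lemma}\label{interval}
For $f\in C_0^\infty(I)$ we have $h_I(f)\ge0$ and
\begin{align}
\int_I\bigl|(|f|^r)'\bigr|&\lesssim h_I(f)^{\frac1{2k}}\Bigl(\int_I|f|^q\Bigr)^{1-\frac1{2k}},\label{I1}\\
\int_I d_I^{-2k\sigma}|f|^p&\lesssim h_I(f)^{\sigma}\Bigl(\int_I|f|^q\Bigr)^{1-\sigma}.\label{I2}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities are scale invariant, and by H\"older's inequality they can be summed over disjoint intervals. Split a bounded interval at its midpoint, and cut a half line beyond the support of $f$. For $I=\R$, use any bounded interval containing the support. We are thus reduced to the setting of Lemma \ref{log}, with integrals over $(0,1)$, $d_I=x$, and $h$ in place of $h_I(f)$.

Let $\kappa=q(k-\frac12)+1$, so that
\[
\mathcal N:=\int_0^1|f|^q=\int_{-\infty}^0|g|^qe^{\kappa y}dy .
\]
With $\kappa_1=r(k-\frac12)=\kappa(1-\frac1{2k})$, an integration by parts gives
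\begin{align*}
\int_0^1\bigl|(|f|^r)'\bigr|&\le\int_{-\infty}^0\Bigl(\bigl|(|g|^r)'\bigr|+\kappa_1|g|^r\Bigr)e^{\kappa_1y}dy\\
&\le2\int_{-\infty}^0\bigl|(|g|^r)'\bigr|e^{\kappa_1y}dy+|g(0)|^r
\lesssim\int_{-\infty}^0\bigl|(|g|^r)'\bigr|e^{\kappa_1y}dy+\int_{-1}^0|g|^r .
\end{align*}
For the first term, apply \eqref{GN} on unit intervals, sum by H\"older's inequality, and use \eqref{lower}. For the second, interpolate between $L^2$ and $L^q$, noting that $\|g\|^2_{L^2(-1,0)}\lesssim h$ by \eqref{lower}. Both terms are $\lesssim h^{1/2k}\mathcal N^{1-1/2k}$, which proves \eqref{I1}.

The left side of \eqref{I2} equals $\int|g|^pe^{\kappa_2y}dy$, where $\kappa_2=\kappa(1-\sigma)>0$. Extend $g$ by zero to $y>0$, and let $G(y)=g(y)-g(y+1)$. This translation has norm $e^{-\kappa_2/p}<1$ on $L^p(e^{\kappa_2y}dy)$. Therefore
\[
\int|g|^pe^{\kappa_2y}\lesssim\int|G|^pe^{\kappa_2y}\le\|G\|_2^{2\sigma}\Bigl(\int|G|^qe^{\kappa y}\Bigr)^{1-\sigma}\lesssim h^\sigma\mathcal N^{1-\sigma},
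\]
because $\|G\|_2^2\le\|g'\|^2_{L^2(-\infty,0)}+\|g\|^2_{L^2(-1,0)}\lesssim h$.
\end{proof}

Now let $V$ be a complete real vector field on a manifold, preserving a smooth measure. Let $\mathcal O$ be an open set, and let $\tau(x)=\inf\{|s|:e^{sV}x\notin\mathcal O\}$. For $f\in C_0^\infty(\mathcal O)$ put
\[
h_V(f)=\int|V^kf|^{2}-A_k\int\tau^{-2k}|f|^{2}.
\]

\begin{proposition}\label{flow}
Assume that some hypersurface is crossed exactly once, and transversally, by each orbit of $V$, and that each orbit meets $\mathcal O$ in an interval. Then $h_V(f)\ge0$ and
\begin{align}
\int\bigl|V|f|^r\bigr|&\lesssim h_V(f)^{\frac1{2k}}\Bigl(\int|f|^q\Bigr)^{1-\frac1{2k}},\label{F1}\\
\int\tau^{-2k\sigma}|f|^p&\lesssim h_V(f)^{\sigma}\Bigl(\int|f|^q\Bigr)^{1-\sigma}.\label{F2}
\end{align}
If instead the flow is $2\pi$-periodic, \eqref{F1} holds with $\|V^kf\|_2^2$ in place of $h_V(f)$.
\end{proposition}

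\begin{proof}
Apply Lemma \ref{interval} on each orbit, and then use Fubini's theorem and H\"older's inequality. In the periodic case use \eqref{GN} on $J=(0,2\pi)$, together with $\|g'\|_{H^{k-1}}\lesssim\|g^{(k)}\|_2$ for periodic $g$.
\end{proof}

\section{A remainder term in the direction of the center}

In this section $k\ge2$, and \emph{all constants depend only on $k$}. We first show that, up to errors controlled by $h_I(f)$, the Fourier transform of $f$ is produced by the two endpoints of $I$. Let $\|\cdot\|_{(j)}$ denote the norm of $L^{2}([2^j,2^{j+1}],d\xi/\xi)$.

\begin{lemma}\label{approx}
Let $f\in C_0^\infty(I)$ and $\Phi(\xi)=\xi^{k+1/2}\hat f(\xi)$ for $\xi>0$. There are functions $E_j$, $j\in\mathbb Z$, each of the form $c_1e^{-i\phi_1\xi}+c_2e^{-i\phi_2\xi}$ with real $\phi_1,\phi_2$ and $|\phi_1-\phi_2|\ge2^{-j}$, such that
\[
\epsilon_j:=\|\Phi-E_j\|_{(j)}+\sup_{\R}|E_{j+1}-E_j|
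\]
satisfies $\sum_j\epsilon_j^{2}\lesssim h_I(f)$.
\end{lemma}

\begin{proof}
Let $I=(\phi_1,\phi_2)$ be bounded, and write $h=h_I(f)$. We claim that $f(s)=f_1(s-\phi_1)+f_2(\phi_2-s)$, where $f_i(x)=x^{k-1/2}g_i(\log x)$ belongs to $C_0^\infty(0,|I|)$ and
\begin{equation}\label{split}
\|g_i'\|^{2}_{H^{k-1}(\R)}\lesssim h,\qquad\|f_i\|_2^{2}\lesssim|I|^{2k}h .
\end{equation}
By scaling, assume $I=(0,2)$. Applying \eqref{lower} on both halves gives $\|f\|^2_{H^k(1/2,3/2)}\lesssim h$. So a partition of unity which is locally constant outside $(\frac12,\frac32)$ yields the first bound. The second follows from $\int|g_i|^2e^{2ky}\le k^{-2}\int|g_i'|^2e^{2ky}$.

Let $\psi(\xi)=\xi^{k+1/2}\hat f_1(\xi)$. Replacing $g_1$ by $g_1(\cdot-\log\mu)$ replaces $\psi(\xi)$ by $\psi(\mu\xi)$. By Plancherel's theorem and \eqref{upper}, which by scaling holds on the half line, we have for $\frac14\le\mu\le4$
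\[
\int_0^\infty|\psi(\mu\xi)-\psi(\xi)|^{2}\frac{d\xi}\xi\lesssim\|g_1(\cdot-\log\mu)-g_1\|^{2}_{H^k}\lesssim\|g_1'\|_{H^{k-1}}^{2}\lesssim h .
\]
Let $c_{1,j}$ be the mean of $\psi$ on $[2^j,2^{j+1}]$. Integration in $\mu$ gives
\[
\sum_j\Bigl(\|\psi-c_{1,j}\|_{(j)}^{2}+|c_{1,j+1}-c_{1,j}|^{2}\Bigr)\lesssim h .
\]
This remains true if we reset $c_{1,j}=0$ whenever $2^j|I|<1$, since by \eqref{split}
\[
\int_0^{4/|I|}|\psi|^{2}\frac{d\xi}\xi\lesssim|I|^{-2k}\|f_1\|_2^{2}\lesssim h .
\]
Define $c_{2,j}$ in the same way from $\hat f_2(-\xi)$, and take $E_j=c_{1,j}e^{-i\phi_1\xi}+c_{2,j}e^{-i\phi_2\xi}$. Either $|I|\ge2^{-j}$ or $E_j=0$, so $E_j$ has the required form.

For a half line the same argument applies with one term and no resetting. For $I=\R$ take $E_j=0$.
\end{proof}

\begin{lemma}\label{bern}
Let each of $E$ and $\tilde E$ be a linear combination of two exponentials $e^{-i\phi\xi}$ whose real frequencies differ by at least $2^{-j}$. Then
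\[
|E(\xi)-\tilde E(\xi)|\lesssim2^{-j}\xi\,\|E-\tilde E\|_{(j)},\qquad\xi\ge2^j .
\]
\end{lemma}

\begin{proof}
By scaling let $j=0$. Suppose that the constant is unbounded along a sequence. Pass to a subsequence along which all differences of the four frequencies converge in $[-\infty,\infty]$. By the separation assumption, frequencies whose difference tends to $0$ occur only in disjoint pairs $\phi,\tilde\phi$. For each such pair, replace $e^{-i\tilde\phi\xi}$ by the divided difference $(e^{-i\tilde\phi\xi}-e^{-i\phi\xi})/(\tilde\phi-\phi)$, or by its limit if $\tilde\phi=\phi$.

Then $E-\tilde E$ is a combination of four functions which are bounded by $\xi$ on $[1,\infty)$. By the Riemann-Lebesgue lemma, their Gram matrix on $[1,2]$ converges to a block diagonal matrix. Each block is, up to unimodular factors, the Gram matrix of distinct functions of the form $e^{-i\phi\xi}$ or $\xi e^{-i\phi\xi}$, so it is positive definite. Hence the four coefficients are $O(\|E-\tilde E\|_{(0)})$, a contradiction.
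\end{proof}

\begin{lemma}\label{planar}
Let $K\subset\R^{2}$ be open and convex, with sections $K_t=\{s:(s,t)\in K\}$. For $f\in C_0^\infty(K)$ let $H=\int h_{K_t}(f(\cdot,t))dt$. Then for all $\eta>0$
\[
\bigl\||\partial_t|^{3/4}|\partial_s|^{k-3/2}f\bigr\|_2^{2}\lesssim\eta^{-3/2}H+\eta^{1/2}\|\partial_t\partial_s^{k-2}f\|_2^{2}.
\]
\end{lemma}

\begin{proof}
By rescaling $t$ we may take $\eta=1$. Apply Lemma \ref{approx} to $f(\cdot,t)$. This gives $\Phi_t$, $E_{j,t}$ and $\epsilon_j(t)$, which by construction are measurable in $t$. Put
\[
\bar\epsilon_j^{\,2}=\int\epsilon_j(t)^{2}dt,\qquad \omega_i(\tau)^{2}=\int\|\Phi_{t+\tau}-\Phi_t\|_{(i)}^{2}dt .
\]
Then $\sum\bar\epsilon_j^{\,2}\lesssim H$. For $i\ge j$ we have $\|\Phi_t-E_{j,t}\|_{(i)}\le\sum_{l=j}^i\epsilon_l(t)$. Lemma \ref{bern}, applied to $E_{j,t+\tau}$ and $E_{j,t}$, therefore gives
\begin{equation}\label{grow}
\omega_i(\tau)\lesssim2^{i-j}\Bigl(\omega_j(\tau)+\sum_{l=j}^i\bar\epsilon_l\Bigr),\qquad i\ge j .
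\end{equation}
Let $J$ be the left side in the lemma. By Plancherel's theorem,
\[
J\sim\sum_i8^{-i}\int_0^\infty\omega_i(\tau)^{2}\frac{d\tau}{\tau^{5/2}}\sim\sum_{i,j}J_{ij},\qquad
J_{ij}=8^{j-i}\int_{4^{-j}}^{4^{1-j}}\omega_i(\tau)^{2}\frac{d\tau}\tau .
\]
From \eqref{grow} we obtain
\[
\sum_{i>j}J_{ij}\lesssim\sum_{i>j}2^{j-i}\Bigl(J_{jj}+(i-j+1)\sum_{l=j}^i\bar\epsilon_l^{\,2}\Bigr)\lesssim\sum_jJ_{jj}+H .
\]
The terms with $i\le j$ involve only $\tau\le16\xi^{-2}$. If $\tilde f(\xi,\lambda)$ is the Fourier transform in both variables, then
\begin{align*}
\sum_{i\le j}J_{ij}&\lesssim\iint|\xi|^{2k-3}|\tilde f|^{2}\int_0^{16\xi^{-2}}|e^{i\lambda\tau}-1|^{2}\frac{d\tau}{\tau^{5/2}}\,d\xi d\lambda\\
&\lesssim\iint\lambda^{2}\xi^{2k-4}|\tilde f|^{2}d\xi d\lambda .
\end{align*}
The last two estimates prove the lemma.
\end{proof}

Let $\Omega\subset\Hn$ be a convex domain. The orbits of $X_e$ are straight lines, so Proposition \ref{flow} applies to $V=X_e$ and $\mathcal O=\Omega$. Write $h_e$ and $\tau_e$ for $h_V$ and $\tau$, and let $de$ be the normalized measure on $\mathbb S^{2n-1}$.

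\begin{proposition}\label{center}
There is a constant $C_k$, independent of $n$ and $\Omega$, such that
\[
\int\|X_e^{k-2}Tu\|_2^{2}\,de\le C_k\int h_e(u)\,de,\qquad u\in C_0^\infty(\Omega).
\]
\end{proposition}

\begin{proof}
Denote the left side by $\bar K$, and let
\[
\bar J=\int\bigl\||T|^{3/4}|X_e|^{k-3/2}u\bigr\|_2^{2}\,de .
\]
The left cosets of the abelian subgroup $\{(se,t):s,t\in\R\}$ are affine planes, on which $X_e=\partial_s$ and $T=\partial_t$. Integrating Lemma \ref{planar} over these cosets and over $e$ gives
\[
\bar J\lesssim\eta^{-3/2}\int h_e(u)\,de+\eta^{1/2}\bar K .
\]
For $b>0$, the operator $|x|^b+|\partial_x|^b$ on $L^2(\R)$ has compact resolvent and trivial kernel, so it has a positive lower bound. Since $[X_e,X_{ie}]=-4T$, the Stone-von Neumann theorem yields
\[
|X_e|^{2k-3}+|X_{ie}|^{2k-3}\gtrsim|T|^{k-3/2}.
\]
Hence $\||T|^{k/2}u\|_2^2\lesssim\bar J$. Since $\lambda^2\xi^{2k-4}\le|\lambda|^{3/2}|\xi|^{2k-3}+|\lambda|^k$, it follows that $\bar K\lesssim\bar J$. It remains to choose $\eta$ small.
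\end{proof}

\section{Proof of Theorem \ref{th1}}

For $1\le m\le n$, let $\mathbb S^{2m-1}$ be the unit sphere of the first $m$ complex coordinates, with normalized measure $de$. Set
\[
c_{k,m}=\int_{\mathbb S^{2m-1}}(\mathrm{Re}\,e_1)^{2k}de=\frac{(2k)!}{4^kk!\,(m)_k},\qquad
W_{k,m}=\frac1{c_{k,m}}\int_{\mathbb S^{2m-1}}(iX_e)^{2k}de .
\]

\begin{lemma}\label{weyl}
With $N_{(m)}=N_1+\dots+N_m$, we have
\[
W_{k,m}=(8|\lambda|)^k\sum_{j=0}^k\binom kj2^{j-k}(m+j)_{k-j}\,N_{(m)}^{\underline j}.
\]
\end{lemma}

\begin{proof}
We have $iX_e=\sqrt{2|\lambda|}\,(b+b^*)$, where $b=\sum_{j\le m}v_ja_j$ and $e\mapsto v$ is a real linear isometry. As $[b,b^*]=1$, normal ordering shows that the average of $(b+b^*)^{2k}$ over the phase of $v$ is
\[
\sum_{j=0}^k\frac{(2k)!}{2^{k-j}(k-j)!\,(j!)^{2}}\,(b^*)^jb^j .
\]
The monomials $v^\alpha$ are orthogonal on the sphere, with $\int|v^\alpha|^2=\alpha!/(m)_{|\alpha|}$. So the average of $(b^*)^jb^j$ is $j!\,N_{(m)}^{\underline j}/(m)_j$. Division by $c_{k,m}$ gives the formula.
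\end{proof}

\begin{lemma}\label{excess}
We have $W_{1,n}=P_1$. For $k\ge2$ there is $C_k'$, independent of $n$, such that
\[
W_{k,n}-P_k\le C_k'\,n\,|T|^{2}\,W_{k-2,n}.
\]
\end{lemma}

\begin{proof}
By \eqref{spec}, \eqref{vand} and Lemma \ref{weyl}, the coefficient of $(8|\lambda|)^kN^{\underline j}$ in $W_{k,n}-P_k$ is
\[
\binom kj2^{j-k}\Bigl[\prod_{i=j}^{k-1}(n+i)-\prod_{i=j}^{k-1}(n-k+1+2i)\Bigr].
\]
It vanishes for $j=k$ and $j=k-1$. For $j\le k-2$ it is a polynomial in $n$ of degree at most $k-j-1$, while the coefficient of $(8|\lambda|)^{k-2}N^{\underline j}$ in $W_{k-2,n}$ is at least $2^{-k}n^{k-j-2}$. Since $N^{\underline j}\ge0$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}
For $\zeta\in\Omega$, the set $\{e\in\C^n:\zeta\circ(e,0)\in\Omega\}$ is convex. If $\delta(\zeta)<\infty$, let $\nu$ be the unit normal of a supporting hyperplane at a boundary point nearest to $0$. Then
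\begin{equation}\label{tau}
\tau_e(\zeta)^{-1}\ge|\mathrm{Re}\,e\cdot\bar\nu|\,\delta(\zeta)^{-1}.
\end{equation}
Consequently
\[
\langle W_{k,n}u,u\rangle-A_k\int\delta^{-2k}|u|^{2}\ge\E_0:=\frac1{c_{k,n}}\int h_e(u)\,de .
\]
For $k=1$ this says $\E\ge\E_0$. For $k\ge2$ we have $c_{k,n}/c_{k-2,n}\le k^{2}/n^{2}$, so Lemma \ref{excess} and Proposition \ref{center} give
\[
\langle(W_{k,n}-P_k)u,u\rangle\le\frac{C_k'n}{c_{k-2,n}}\int\|X_e^{k-2}Tu\|_2^{2}\,de\le\frac{k^{2}C_kC_k'}{n}\,\E_0 .
\]
Thus $\E\ge\frac12\E_0$ as soon as $n\ge\max\{k,2k^2C_kC_k'\}$.

Now integrate \eqref{F1} and \eqref{F2} over $e$ and apply H\"older's inequality. Since $\int|X_eF|de\sim|\nabla_HF|$, and $\int\tau_e^{-2k\sigma}de\gtrsim\delta^{-2k\sigma}$ by \eqref{tau}, we obtain \eqref{two}. Lemma \ref{reduce} then gives \eqref{main}. Optimality is proved in Section 7. \qed

\section{Factorization on the hyperbolic plane: Proof of Theorem \ref{th2}}

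Let $2\le k<n$, and let $u$ be smooth with compact support in $\{z\ne0\}$. Write $z=\sqrt\varrho\,\omega$ with $\omega\in\mathbb S^{2n-1}$, and set
\[
w=\varrho^{\frac{n+1-k}2}u,\qquad d\mu=\tfrac12\varrho^{-2}dt\,d\varrho\,d\omega .
\]
Since $dzdt=\varrho^{n+1}d\mu$, for $0\le\sigma\le1$ and $p=2\sigma+q(1-\sigma)$ we have
\begin{equation}\label{change}
\int\delta^{-2k\sigma}|u|^pdzdt=4^{k\sigma}\int(\sinh d_D)^{-2k\sigma}|w|^pd\mu .
\end{equation}
For real $b$, define the following operators on $\mathbb U$:
\[
\mathcal C_b=-\varrho^{2}(\partial_\varrho^{2}+T^{2})+2ib\varrho T-\tfrac14,\qquad
\Pi_b(\beta,k)=\prod_{j=0}^{k-1}\bigl(\mathcal C_b+(\beta+j)^{2}\bigr).
\]
The next lemma is the identity of \cite[Theorem 1.3]{LY2}, with the sub-Laplacian replaced by $2ibT$. We include a short proof.

\begin{lemma}\label{factor}
Let $w=S(\omega)g(t,\varrho)$ with $S\in\mathcal H_{l,l'}$. Put $b=\frac{l-l'}2$ and $\beta=\frac{n+l+l'-k}2$. Then
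\[
P_ku=4^k\varrho^{-\frac{n+1+k}2}S(\omega)\,\Pi_b(\beta,k)g .
\]
\end{lemma}

\begin{proof}
Let
\[
K_a=\varrho\partial_\varrho^{2}+a\partial_\varrho+\varrho T^{2}-2ibT,\qquad F_k(x)=\prod_{j=1}^k\bigl(x+i(k+1-2j)T\bigr).
\]
On functions $S(z)f(t,\varrho)$, the operator $\mathcal L$ acts on $f$ as $-4K_a$ with $a=n+l+l'$. So $P_k$ acts as $(-4)^kF_k(K_a)$. For all $a$, direct calculation gives
\begin{gather*}
(\partial_\varrho\pm iT)K_{a-1}=(K_a\mp iT)(\partial_\varrho\pm iT),\\
2iT\,K_{a+k}=(K_a+ikT)(\partial_\varrho+iT)-(K_a-ikT)(\partial_\varrho-iT).
\end{gather*}
Multiply the second identity on the right by $F_k(K_{a-1})$ and use the first. Since $(x\pm ikT)F_k(x\mp iT)=F_{k+1}(x)$, cancelling $2iT$ leaves $K_{a+k}F_k(K_{a-1})=F_{k+1}(K_a)$. By induction,
\[
F_k(K_a)=K_{a+k-1}K_{a+k-3}\cdots K_{a-k+1}.
\]
Finally, $K_c=-\varrho^{-(c+2)/2}\bigl(\mathcal C_b+\frac{(c-1)^2}4\bigr)\varrho^{c/2}$, and the inner powers of $\varrho$ in the product cancel.
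\end{proof}

The fields $E_1=\varrho\partial_\varrho$ and $E_2=\varrho T-\frac12\Theta$ are horizontal. We add an angle $\alpha$ and define
\[
V=\cos\alpha\,E_1+\sin\alpha\,(E_2+\partial_\alpha)\qquad\text{on }\mathbb U\times\mathbb S^{2n-1}\times\mathbb S^1 .
\]
The field $V$ preserves the measure $d\mu\,d\alpha/2\pi$. In the variables $(t,\varrho,\alpha)$ it generates the geodesic flow of $\mathbb U$, where $\alpha$ is the angle with the vertical. Let $\mathcal R$ be the set of the real fields $M_{ij}+\bar M_{ij}$ and $i(M_{ij}-\bar M_{ij})$, $i<j$. They generate $2\pi$-periodic rotations of $\mathbb S^{2n-1}$.

\begin{proposition}\label{geod}
There is $c>0$ such that
\[
4^{-k}\langle P_ku,u\rangle\ge\frac1{c_{k,1}}\|V^kw\|_2^{2}+c\sum_{R\in\mathcal R}\|R^kw\|_2^{2}.
\]
\end{proposition}

\begin{proof}
We use the Maass operators $D_b^\pm=\varrho\partial_\varrho\mp(i\varrho T+b)$. On $C_0^\infty(\mathbb U)$, with the inner product of $L^2(\frac12\varrho^{-2}dtd\varrho)$, they satisfy
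\[
(D_b^\pm)^*=-D^\mp_{b\mp1},\qquad (D_b^\pm)^*D_b^\pm=\mathcal C_b+(b\mp\tfrac12)^{2},
\]
and therefore $\mathcal C_{b\mp1}D_b^\pm=D_b^\pm\mathcal C_b$. In particular $\mathcal C_b+b^2+\frac14$ is nonnegative, and so are its powers. Hence, if $\beta\ge|b|+\frac12$,
\begin{equation}\label{pos}
\Pi_b(\beta+1,k-1)\ge\nu^{k-1},\qquad\text{where }\nu:=\beta^{2}-b^{2}-\tfrac14\ge0 .
\end{equation}

For $\varepsilon\in\{\pm1\}^k$, let $D_\varepsilon=\cdots D^{\varepsilon_2}_{b-\varepsilon_1}D_b^{\varepsilon_1}$ be the corresponding product of $k$ Maass operators. We claim that for $\beta\ge|b|+\frac12$
\begin{equation}\label{word}
\|D_\varepsilon g\|^{2}\le\bigl\langle\bigl(\mathcal C_b+(b-\tfrac{\varepsilon_1}2)^{2}\bigr)\Pi_b(\beta+1,k-1)g,g\bigr\rangle\le\langle\Pi_b(\beta,k)g,g\rangle .
\end{equation}
The second inequality follows from \eqref{pos}. For the first, use induction on $k$: apply the claim for $k-1$ to $D_b^{\varepsilon_1}g$, with parameters $b-\varepsilon_1$ and $\beta+1$.

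Now let $w=Sg$, with $S$ normalized and $b,\beta$ as in Lemma \ref{factor}. The condition $\beta\ge|b|+\frac12$ holds because $k<n$. We have
\[
V(e^{ij\alpha}Sg)=\tfrac12\sum_\pm e^{i(j\pm1)\alpha}S\,D^\pm_{b-j}g .
\]
Let $j(\varepsilon)$ be the number of plus signs in $\varepsilon$. Orthogonality in $\alpha$ and the Cauchy-Schwarz inequality give
\[
\|V^kw\|_2^{2}\le4^{-k}\sum_\varepsilon\binom k{j(\varepsilon)}\|D_\varepsilon g\|^{2}.
\]
The weights are unchanged under $\varepsilon\mapsto-\varepsilon$, and their sum is $4^{-k}\binom{2k}k=c_{k,1}$. So \eqref{word} and \eqref{pos} yield
\begin{align*}
c_{k,1}^{-1}\|V^kw\|_2^{2}&\le\bigl\langle(\mathcal C_b+b^{2}+\tfrac14)\Pi_b(\beta+1,k-1)g,g\bigr\rangle\\
&\le\langle\Pi_b(\beta,k)g,g\rangle-\nu^k\|g\|^{2}=4^{-k}\langle P_ku,u\rangle-\nu^k\|w\|_2^{2}.
\end{align*}
Here $\nu\ge ll'+\frac12(l+l')$. Summing over an orthonormal basis of spherical harmonics, we get for general $w$
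\[
4^{-k}\langle P_ku,u\rangle\ge c_{k,1}^{-1}\|V^kw\|_2^{2}+\sum_{l,l'}\bigl(ll'+\tfrac12(l+l')\bigr)^k\|w_{l,l'}\|_2^{2}.
\]
Each $R^k$ is a linear combination of products of $k$ factors $M_{ij}$, $\bar M_{ij}$. Such a product annihilates $\mathcal H_{0,0}$ and maps different spaces $\mathcal H_{l,l'}$ to orthogonal ones. By \eqref{Mij}, its squared norm on $\mathcal H_{l,l'}$ is $\lesssim(l+1)^k(l'+1)^k$. Thus the last sum controls $\|R^kw\|_2^2$.
\end{proof}

Let $\tau$ be the exit time of the flow of $V$ from $D\times\mathbb S^{2n-1}\times\mathbb S^1$, as defined in Section 3.

\begin{lemma}\label{exit}
For $m\ge3$,
\[
\int_0^{2\pi}\tau^{-m}d\alpha\ge(\sinh d_D)^{-m}\int_0^{2\pi}|\cos\phi|^md\phi .
\]
\end{lemma}

\begin{proof}
Fix a point of $D$ and write $d=d_D$. By convexity, $D$ lies in a hyperbolic half plane whose boundary is at distance $d$ from this point. Consider a ray which makes an angle $\alpha'$ with the perpendicular, and which meets that boundary after length $\ell$ at an angle $\phi\in(-\frac\pi2,\frac\pi2)$ with the normal. The formulas for a right triangle are
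\[
\sinh d=\sinh\ell\cos\phi,\qquad\sin\phi=\cosh d\sin\alpha',\qquad\tanh d=\tanh\ell\cos\alpha'.
\]
They give $d\alpha'=d\phi/\cosh\ell$. We have $\tau\le\ell$ for this direction and for the opposite one. Using Lazarevi\'c's inequality $(\sinh\ell/\ell)^3\ge\cosh\ell$, we conclude that
\[
\int_0^{2\pi}\tau^{-m}d\alpha\ge2\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\ell^m\cosh\ell}\ge2\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\sinh^m\ell}.
\]
By the first triangle formula, this is the stated bound.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.}
The form $\langle P_ku,u\rangle$ is quadratic in the horizontal derivatives of order $k$. Cutting $u$ off near $z=0$ at scale $\epsilon$ changes these derivatives by $O(\epsilon^{n-k})$ in $L^2$. By Fatou's lemma we may therefore assume that $u$ vanishes near $z=0$.

Proposition \ref{flow} applies to $V$. Indeed, $D$ is convex, and a cross section is obtained by choosing on each geodesic the point nearest to a fixed origin. Proposition \ref{geod}, Lemma \ref{exit} with $m=2k$, and \eqref{change} give
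\begin{equation}\label{Ebound}
\E\gtrsim h_V(w)+\sum_{R\in\mathcal R}\|R^kw\|_2^{2}.
\end{equation}
Lagrange's identity shows that, for real $F$,
\[
\varrho|\nabla_HF|^{2}=4|E_1F|^{2}+4|E_2F|^{2}+\sum_{R\in\mathcal R}|RF|^{2}.
\]
Take $F=|u|^r=\varrho^{-n-1/2}G$, where $G=|w|^r$. Since $\int G\,d\mu=\int E_1G\,d\mu$, we get
\[
\int|\nabla_HF|\,dzdt\lesssim\int\Bigl(|E_1G|+|E_2G|+\sum_R|RG|\Bigr)d\mu\lesssim\|VG\|_1+\sum_R\|RG\|_1 .
\]
The first bound in \eqref{two} now follows from Proposition \ref{flow}, \eqref{Ebound} and \eqref{change}.

When $2k\sigma\ge3$, the second bound follows from \eqref{F2}, Lemma \ref{exit} and \eqref{change}. For smaller $\sigma$, apply H\"older's inequality between $\sigma=\frac3{2k}<1$ and the trivial case $\sigma=0$. Lemma \ref{reduce} gives \eqref{main}.

The two examples correspond to $D=\{t>0\}$, where $\sinh d_D=t/\varrho$, and to $D=\{t^2+\varrho^2<1\}$, where $\sinh d_D=(1-t^2-\varrho^2)/(2\varrho)$. \qed

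\section{Proofs of Theorem \ref{th3} and Corollary \ref{cor}}

\noindent\textbf{Proof of Theorem \ref{th3}.}
The case $k=1$ is contained in Theorem \ref{th1}. Let $2\le k\le n$ and $N'=N-N_1$. By \eqref{spec},
\[
P_k\ge(8|\lambda|)^k\bigl[(N_1+\tfrac12)_k+(N')^k\bigr].
\]
We have $(\frac12+j)_{k-j}\ge2^{j-k}(1+j)_{k-j}$, with strict inequality for $j=0$. Comparing \eqref{vand} with Lemma \ref{weyl}, we find
\[
P_k-W_{k,1}\gtrsim|\lambda|^k(1+N')^k\gtrsim\sum_{j\ge2}\bigl((iX_j)^{2k}+(iY_j)^{2k}\bigr).
\]
On $\{x_1>0\}$ we have $\tau_e=x_1/|\mathrm{Re}\,e_1|$. Hence
\[
\E\gtrsim\int_{\mathbb S^1}h_e(u)\,de+\sum_{j\ge2}\bigl(\|X_j^ku\|_2^{2}+\|Y_j^ku\|_2^{2}\bigr).
\]
Proposition \ref{flow}, applied to all these fields, gives \eqref{two} and therefore \eqref{main}.

Next let $k>n$ and $l=\lfloor(k-n-1)/2\rfloor$. Then $l+\frac{n-k+1}2\in\{0,-\frac12\}$, so $P_k\le0$ on the eigenspace $N=l$. For nonzero $\varphi\in C_0^\infty(1,2)$, the function
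\[
F=(X_1-iY_1)^l\int e^{i\lambda t-\lambda|z|^{2}}\varphi(\lambda)\,d\lambda
\]
is a nonzero Schwartz function in that eigenspace. After a left translation, the half space $\Omega$ is invariant under the dilations $\Delta_s(z,t)=(sz,s^2t)$. Fix $\zeta_0\in\Omega$ with $\delta_\Omega(\zeta_0)<\infty$, and a cutoff $\chi$ which equals $1$ near $0$ and has small support. Define $u_s\in C_0^\infty(\Omega)$ by
\[
u_s\bigl((\Delta_s\zeta_0)\circ\zeta\bigr)=\chi(\Delta_{1/s}\zeta)F(\zeta).
\]
As $s\to\infty$, we have $\langle P_ku_s,u_s\rangle\le C_Ms^{-M}$ for every $M$, whereas $\int\delta_\Omega^{-2k}|u_s|^2\gtrsim s^{-2k}$. So no Hardy inequality holds. \qed

\medskip
\noindent\textbf{Optimality of $A_k$ and proof of Corollary \ref{cor}.}
For $k\le n$, \eqref{spec} and the arithmetic-geometric mean inequality give $\mathcal L^k\ge P_k$. It therefore only remains to show that $A_k$ cannot be increased for $\mathcal L^k$.

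On $\{x_1>0\}$, take
\[
u=f(x_1)\,\chi(y_1/s,z_2/s,\dots,z_n/s,t/s^{2}).
\]
Each horizontal derivative which falls on the second factor gains $O(1/s)$. So as $s\to\infty$ the Hardy quotient tends to $\int|f^{(k)}|^2\big/\int x^{-2k}|f|^2$. For $f=x^{k-1/2}g(\epsilon\log x)$ with $g\in C_0^\infty(\R)$, this tends to $A_k$ as $\epsilon\to0$.

The other domains reduce to this one by left translation and dilation. It suffices to find $\zeta_0\in\partial\Omega$ and a unit vector $\nu$ such that
\begin{equation}\label{blow}
\epsilon^{-1}\delta\bigl(\zeta_0\circ\Delta_\epsilon(z,t)\bigr)\longrightarrow\mathrm{Re}\,z\cdot\bar\nu\qquad(\epsilon\to0),
\end{equation}
locally uniformly where the limit is positive.

In Theorem \ref{th2}, choose $\zeta_0$ over a point of $\partial D\cap\mathbb U$ which has an interior tangent disc. The signed distance to $\partial D$ is differentiable there. The horizontal differential of $(z,t)\mapsto(t,|z|^2)$ is $2/|z|$ times a Riemannian submersion, and \eqref{blow} follows.

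In Theorem \ref{th1}, \eqref{blow} holds at any boundary point which has an interior tangent Euclidean ball and whose tangent plane is not the horizontal plane. Points with such a ball are dense in $\partial\Omega$. If the tangent plane were horizontal at all of them, convexity would make $\partial\Omega$ a $C^1$ hypersurface with horizontal tangent planes everywhere. Locally it would be a graph $t=\psi(z)$ with $d\psi=2\sum(y_jdx_j-x_jdy_j)$. This is impossible, because that form is not closed. \qed

\end{document}
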